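\documentclass[11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}

\title{The exact Ramsey number of 1-subdivisions of transitive tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Alon proved that subdivided graphs have linear Ramsey numbers. In the directed setting, Dragani\'c, Munh\'a Correia, Sudakov and Yuster showed that $(2+o(1))k^2$ vertices force a tournament to contain the $1$-subdivision of the transitive tournament on $k$ vertices, and they asked whether $(1/2+o(1))k^2$ vertices are enough. We prove that, for all large $k$, every tournament on $\binom{k+1}{2}$ vertices contains this $1$-subdivision. The copy is spanning, so the bound is best possible.
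\end{abstract}

\section{Introduction}

The \emph{$1$-subdivision} of a graph or digraph is formed by replacing each edge with a (directed) path of length two through a new vertex. Subdividing makes a graph much easier to find in a dense host. Alon \cite{Alon} proved that graphs in which every edge has been subdivided have linear Ramsey numbers. Alon, Krivelevich and Sudakov \cite{AKS} later found the $1$-subdivision of a clique of order $\Omega(\sqrt n)$ in every $n$-vertex graph of positive density.

For an acyclic digraph $H$, the \emph{oriented Ramsey number} $\overrightarrow r(H)$ is the least $n$ for which all $n$-vertex tournaments contain $H$. Trivially $\overrightarrow r(H)\ge |V(H)|$. Equality holds for long oriented paths, by a theorem of Thomason \cite{Thomason}, and for almost all oriented trees, by a theorem of Mycroft and Naia \cite{MN}. Sparseness alone does not even give a linear bound, as Fox, He and Wigderson \cite{FHW} showed.

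Let $H_k$ be the $1$-subdivision of the transitive tournament on $k$ vertices. It has $\binom{k+1}{2}$ vertices. Gir\~ao, Popielarz and Snyder \cite{GPS} proved $\overrightarrow r(H_k)=O(k^2\log^3k)$ and conjectured that the logarithms are unnecessary. Kim, Lee and Seo \cite{KLS} obtained $O(k^2\log\log k)$. Dragani\'c, Munh\'a Correia, Sudakov and Yuster \cite{DMSY} then settled the conjecture with the bound $(2+o(1))k^2$, which to our knowledge is the best so far. They observed that their greedy embedding cannot go below $2k^2$, and asked whether $\overrightarrow r(H_k)=k^2/2+o(k^2)$. We show that this is true with no error term at all.

\begin{theorem}\label{t:main}
For all sufficiently large $k$, every tournament on $\binom{k+1}{2}$ vertices contains the $1$-subdivision of the transitive tournament on $k$ vertices. That is, $\overrightarrow r(H_k)=\binom{k+1}{2}$.
\end{theorem}

\noindent Section 2 contains the tools and an outline, Section 3 the proof, and Section 4 two open questions.

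\section{Preliminary results and proof ideas}

We write $u\to v$ for an edge, and $N^+(u)$, $N^-(u)$ for the out- and in-neighbourhood of $u$. Put
$$P(u,v)=N^+(u)\cap N^-(v),$$
so that $P(u,u)=\emptyset$. A copy of $H_k$ consists of a list $v_1,\dots,v_k$ of \emph{base vertices} and, for $i<j$, \emph{subdivision vertices} $w_{ij}\in P(v_i,v_j)$, all distinct.

Let $\nu$ be a nonnegative weighting of the vertices of a tournament, with all weights at most $\rho$. For every vertex set $S$,
\begin{equation}\label{e:avg}
\frac{\nu(S)(\nu(S)-\rho)}2\le \sum_{v\in S}\nu(v)\,\nu(N^+(v)\cap S)=\frac{\nu(S)^2-\sum_{v\in S}\nu(v)^2}{2}\le \frac{\nu(S)^2}{2},
\end{equation}
and the same holds for $N^-$. Our first lemma is a weighted form of observations in \cite{GPS,KLS,DMSY}.

\begin{lemma}\label{l:basic}
For all vertices $u,v$, all sets $S$ and all $s\ge0$, the following hold.
\begin{itemize}
\item[(a)] $\nu(N^+(u))-\nu(N^+(v))\le \nu(P(u,v))-\nu(P(v,u))+\rho$.
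\item[(b)] The vertices $x\in S$ with $\nu(N^+(x)\cap S)\le s$ have total weight at most $2s+\rho$. The same holds for $N^-$.
\item[(c)] The vertices $x$ with $\nu(P(u,x))\le s$ and $\nu(P(x,u))\le s$ have total weight at most $4s+3\rho$.
\end{itemize}
\end{lemma}
\begin{proof}
For (a), note that $N^+(u)\setminus N^+(v)\subseteq P(u,v)\cup\{v\}$ and $N^+(v)\setminus N^+(u)\supseteq P(v,u)$. For (b), apply \eqref{e:avg} to the set of these vertices. For (c), apply (b) to $N^+(u)$ and to $N^-(u)$.
\end{proof}

The proof of Theorem \ref{t:main} runs as follows. As in \cite{DMSY}, we take a random base set and order it using out-degrees, but the distribution $\mu$ from which we sample is not uniform. Each pair of base vertices spreads one unit of load over its possible subdivision vertices in proportion to $\mu$. A fixed point argument gives a $\mu$ for which almost every vertex receives load almost exactly $1$. This is an approximate fractional matching between pairs and vertices. To obtain a perfect matching we check Hall's condition. The order is designed so that the pairs which can use a set $B$ send enough load outside $B$ to outweigh all errors.

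A random base set cannot deal with very small sets $B$. For example, a source or a sink of the tournament has to be a base vertex. We therefore fix a few base vertices in advance, using the next two lemmas. The first combines the classical halving argument for dominating sets \cite{Erdos} with Landau's argument for kings \cite{Landau}.

\begin{lemma}\label{l:dom}
Every tournament on $m\ge1$ vertices contains a copy of $H_r$, for some $r\le\log_2(m+1)$, such that every non-base vertex of the tournament has an in-neighbour among the base vertices. The same is true with ``out-neighbour'' in place of ``in-neighbour''.
\end{lemma}
\begin{proof}
Let $v_1$ have maximum out-degree, so $|N^-(v_1)|\le (m-1)/2$. If $N^-(v_1)$ is empty, take $r=1$. Otherwise apply induction inside $N^-(v_1)$ to get a copy with base vertices $v_2,\dots,v_r$. Each $v_j$ has at least $r-j$ out-neighbours in $N^-(v_1)$, namely subdivision vertices. As $v_j\to v_1$ and $v_1$ has maximum out-degree,
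$$|P(v_1,v_j)|\ge|P(v_j,v_1)|+1\ge r-j+1 .$$
So we can choose distinct $w_{1j}\in P(v_1,v_j)\subseteq N^+(v_1)$ for $j=r,r-1,\dots,2$ in turn. The second statement follows by reversing all edges.
\end{proof}

We need to use both versions at once. Call a function $f$ on the vertices \emph{Lipschitz} if $f(u)-f(v)\le|P(u,v)|+1$ for all $u,v$.

\begin{lemma}\label{l:ends}
Let $n$ be large and $q=n^{0.05}$. Let $T$ be a tournament on $n$ vertices, let $Y\subseteq V(T)$, and let $f,f_1,f_2$ be Lipschitz. Then there are disjoint, possibly empty, sets $D_1,D_2\subseteq Y$, whose union $D$ has size at most $\log^4n$, such that the following hold.
\begin{itemize}
\item[(i)] We have $f\ge-q$ on $D_1$ and $f\le q$ on $D_2$. Every $w\in Y\setminus D$ either has $f(w)\ge-q$ and an in-neighbour in $D_1$, or has $f(w)\le q$ and an out-neighbour in $D_2$.
\item[(ii)] There is an injective $t:D\to\mathbb R$ with $|t-f_i|\le q$ on $D_i$ such that listing $D_1$ and then $D_2$, each in decreasing order of $t$, gives the base vertices of a copy of $H_{|D|}$.
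\end{itemize}
\end{lemma}
\begin{proof}
Put $\sigma=n^{0.01}$. We define sets $Y=Y_0\supseteq Y_1\supseteq\cdots$ in rounds. Let $Z_j=\{w\in Y_j:|f(w)|\le q\}$ and $m_j=|Z_j|$, and stop if $m_j\le n^{0.03}$. Otherwise split $Z_j$ into an upper and a lower half according to out-degree in $T[Z_j]$. The upper half has average out-degree at least $(m_j-1)/2$, so at least $(m_j^2-1)/8$ edges go from it to the lower half. Repeatedly discard vertices lying in fewer than $m_j/10$ of the remaining such edges. This leaves nonempty subsets $X_j$ of the upper half and $X_j'$ of the lower half. Every vertex of $X_j$ has at least $m_j/10$ out-neighbours in $X_j'$, and every vertex of $X'_j$ has at least $m_j/10$ in-neighbours in $X_j$.

Obtain $Y_{j+1}$ from $Y_j$ by deleting each $w$ that has $f(w)\ge-q$ and at least $m_j/20$ in-neighbours in $X_j$, and each $w$ that has $f(w)\le q$ and at least $m_j/20$ out-neighbours in $X_j'$. All of $X_j\cup X_j'$ is deleted, so there are $O(\log n)$ rounds.

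Let $Y_*$ be the final set. At most $n^{0.03}$ of its vertices have $|f|\le q$. Hence there is $t_0\in[-q/2,q/2]$ with $|f-t_0|>\sigma+1$ on $Y_*$. Let $E_1$ be the base set given by the first version of Lemma \ref{l:dom} in $\{w\in Y_*:f(w)>t_0\}$, and $E_2$ the one given by the second version in $\{w\in Y_*:f(w)<t_0\}$. (For an empty set, take the empty base set.)

For every round $j$, choose $\lceil\log^2n\rceil$ uniformly random vertices from each of $X_j$ and $X_j'$, all independently, and call them \emph{picks}. Let $D_1$ consist of $E_1$ and the picks from the sets $X_j$, and let $D_2$ consist of $E_2$ and the picks from the sets $X'_j$. Then $|D|=O(\log^3n)$. With probability $1-o(1)$, every deleted vertex has a pick among the $m_j/20$ neighbours that caused its deletion. This gives (i).

Call $u,v$ \emph{twins} if $|P(u,v)|$ and $|P(v,u)|$ are both at most $(\sigma+1)\log^4n$. By Lemma \ref{l:basic}(c) with unit weights, each vertex has $O(\sigma\log^4n)$ twins, itself included. Every pick is uniform on a set of size at least $n^{0.03}/10$. So with probability $1-o(1)$, no pick is a twin of another pick or of a vertex of $E_1\cup E_2$.

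Next, for a given $u\in X_j$, only $O(\sigma)$ vertices $v\in X_j'$ have $|P(u,v)|\le\sigma$. This follows from Lemma \ref{l:basic}(a) and (c) in $T[Z_j]$, where the out-degree of $u$ is at least that of $v$. So with probability $1-o(1)$, any picks $u\in X_j$ and $v\in X'_j$ from the same round have $|P(u,v)|>\sigma$. Fix picks with all these properties.

We claim that $|P(u,v)|>\sigma$ for all $u\in D_1$ and $v\in D_2$. If $u\in E_1$ and $v\in E_2$, this holds because $f$ is Lipschitz. Picks from the same round have just been dealt with. Otherwise, by symmetry, $u\in X_j$ and $v\in Y_{j+1}$ for some $j$. Since $f(v)\le q$, the vertex $v$ has fewer than $m_j/20$ out-neighbours in $X_j'$, and $v\notin X_j'$. Thus $|P(u,v)|\ge m_j/10-m_j/20>\sigma$.

It remains to order each $D_i$. Define an auxiliary digraph on $D_i$ by putting $u\Rightarrow v$ if $|P(v,u)|\le\sigma$. Since $P(x,z)\subseteq P(x,y)\cup\{y\}\cup P(y,z)$, any two vertices in the same strong component are twins. So every component with more than one vertex lies in $E_i$. Let $t(u)$ be the maximum of $f_i$ over all vertices reachable from $u$, including $u$. Then $0\le t(u)-f_i(u)\le|D|(\sigma+1)<q$, and $u\Rightarrow v$ implies $t(u)\ge t(v)$. List the components by decreasing $t$, breaking ties so that all auxiliary edges between components point forwards. Inside a component, use the order from Lemma \ref{l:dom}. A small perturbation of $t$ makes it injective and consistent with this list.

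Pairs within a component keep their subdivision vertices from Lemma \ref{l:dom}. These lie in $Y_*$, so they are not picks. Every other pair $u,v$, with $u$ listed first, has $|P(u,v)|>\sigma\ge|D|^2$ and can be connected greedily.
\end{proof}

Finally we need concentration for sums over pairs. It follows by a standard truncation from McDiarmid's inequality \cite{McD}: if changing one of $N$ independent variables changes $G$ by at most $c$, then $\Prob(|G-\E G|>t)\le2e^{-2t^2/(Nc^2)}$.

\begin{lemma}\label{l:conc}
Let $\omega_1,\dots,\omega_N$ be independent and identically distributed. Let $h$ be a symmetric function with $0\le h\le\beta$ and $N\,\E h(\omega,\omega_1)\le\beta$ for every $\omega$. Then, with probability $1-e^{-\Omega(\log^2N)}$, the sum $U=\sum_{i<j}h(\omega_i,\omega_j)$ satisfies $|U-\E U|\le2\beta\sqrt N\log^3N$.
\end{lemma}
\begin{proof}
Call $I\subseteq[N]$ \emph{light} if $\sum_{j\in I\setminus\{i\}}h(\omega_i,\omega_j)\le\beta\log^2N$ for all $i\in I$. Let $G$ be the maximum over light sets $I$ of the sum of $h$ over the pairs in $I$. Removing $i$ from a light set keeps it light and loses at most $\beta\log^2N$. So changing $\omega_i$ changes $G$ by at most this amount, and McDiarmid's inequality gives $|G-\E G|\le\beta\sqrt N\log^3N$ with probability $1-e^{-\Omega(\log^2N)}$. By Chernoff's inequality, applied conditionally on each $\omega_i$, the set $[N]$ is light with probability $1-e^{-\Omega(\log^2N)}$, and then $G=U$. As $0\le G\le U\le\beta N^2$, this also gives $|\E G-\E U|\le\beta$ for large $N$.
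\end{proof}

\section{Randomised embedding of $H_k$}

From now on $k$ is large, $T$ is a tournament on a set $V$ of $n=\binom{k+1}2$ vertices, and
$$\rho=k^{-1.9},\qquad \theta=k^{-1.2},\qquad \eta=k^{-0.05},\qquad \delta=10^{-7}.$$
Let $K$ be the set of probability measures $\mu$ on $V$ with $\mu(v)\le\rho$ for all $v$. It is nonempty, compact and convex.

\subsection{The order defined by a measure}

Fix $\mu\in K$ and put $d(u)=\mu(N^+(u))$. To break ties continuously, we work in $\Omega=V\times[0,1]$. We give it the product of $\mu$ and Lebesgue measure, which we also call $\mu$. Let $\alpha$ be the unique number for which
$$\Omega_1=\{(u,\xi)\in\Omega:\ d(u)+\theta\xi>\alpha\}$$
has measure $\alpha$. It exists because the measure of this set is continuous and nonincreasing in $\alpha$. Let $\Omega_2=\Omega\setminus\Omega_1$, let $\mu_i$ be the projection to $V$ of $\mu$ restricted to $\Omega_i$, and put
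$$d_i(u)=\mu_i(N^+(u)),\qquad a(u)=\mu_1(N^-(u)),\qquad b(u)=\mu_2(N^+(u)).$$

A \emph{slot} is a triple $(u,i,t)$, consisting of a vertex, a \emph{part} $i\in\{1,2\}$ and a real number, such that $|t-d_i(u)|\le\theta$, and such that $d(u)\ge\alpha-\theta$ if $i=1$ and $d(u)\le\alpha+\theta$ if $i=2$. We regard a point $(u,\xi)\in\Omega_i$ as the slot $(u,i,d_i(u)+\theta\xi)$. Order the slots by putting part 1 before part 2, and by decreasing $t$ within each part. Denote this order by $\prec$. A slot ties with only a null set of points, so we ignore ties.

Notation for vertices is applied to slots through their vertices. For slots $\omega\prec\omega'$, we write $P(\omega\omega')=P(\omega'\omega)$ for $P(u,u')$, where $u$ is the vertex of $\omega$ and $u'$ that of $\omega'$. Unless stated otherwise, $\Prob$ and $\E$ refer to independent points $\omega,\omega'$ of $\Omega$, and $P$ means $P(\omega\omega')$.

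\begin{lemma}\label{l:order}
The following hold.
\begin{itemize}
\item[(a)] $1/3-o(1)\le\alpha\le2/3+o(1)$.
\item[(b)] $|a(u)+d_1(u)-\alpha|\le\rho$ for all $u$. If $d(u)\ge\alpha-\theta$ then $b(u)\ge a(u)-2\theta$, and if $d(u)\le\alpha+\theta$ then $a(u)\ge b(u)-2\theta$.
\item[(c)] For every slot $\omega$ and every $s\ge\theta$, the points $\omega'\in\Omega$ with $\mu(P(\omega\omega'))\le s$ have measure at most $40s$.
\end{itemize}
\end{lemma}
\begin{proof}
By \eqref{e:avg}, the average of $d$ is at most $1-\alpha/2$ over $\Omega_1$ and at least $(1-\alpha-\rho)/2$ over $\Omega_2$. Since $d\ge\alpha-\theta$ on $\Omega_1$ and $d\le\alpha$ on $\Omega_2$, (a) follows. Part (b) follows from $\alpha=a(u)+d_1(u)+\mu_1(u)$ and $d(u)=d_1(u)+b(u)$.

For (c), let $\omega$ be in part $i$. Take $\nu=\mu_i$ for points $\omega'$ in the same part, and $\nu=\mu$ for points in the other part. If $u$ is the earlier and $v$ the later of the two vertices, then $\nu(N^+(u))\ge\nu(N^+(v))-2\theta$. So by Lemma \ref{l:basic}(a), $\mu(P(u,v))\le s$ implies that $\nu(P(u,v))$ and $\nu(P(v,u))$ are both at most $4s$. By Lemma \ref{l:basic}(c), each part contributes at most $16s+3\rho\le20s$.
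\end{proof}

Up to errors of $O(\theta)$, part 1 is ordered by increasing $a$ and part 2 by decreasing $b$. Reversing both the edges and the order therefore exchanges the roles of the two parts and of $a$ and $b$, and it preserves the sets $P(\omega\omega')$. This is the symmetry we appeal to below. Summing Lemma \ref{l:order}(c) over dyadic values of $s$ shows that, for every fixed slot $\omega$,
\begin{equation}\label{e:log}
\E_{\omega'}\left[\frac{\mathbf 1[\mu(P)>\theta]}{\mu(P)}\right]=O(\log k).
\end{equation}

The next lemma is the reason for splitting $\Omega$ into two parts. It will provide the slack in Hall's condition.

\begin{lemma}\label{l:mix}
There is an absolute constant $c>0$ such that, for large $k$, every $\mu\in K$ and every $B\subseteq V$ with $\delta\le\mu(B)\le1-\delta$ satisfy
$$M(B):=\E\big[\mu(P\cap B)\,\mu(P\setminus B)\big]\ge c.$$
\end{lemma}
\begin{proof}
Suppose instead that $M(B)=o(1)$ along a sequence of examples with $k\to\infty$. Colour a point of $\Omega$ red if its vertex is in $B$, and blue otherwise. An \emph{arc} is a pair $\omega\prec\omega'$ with $\omega\to\omega'$. Sets of tuples are measured by powers of $\mu$.

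\textbf{Step 1: arcs with ends of different colours have measure $o(1)$.} Fix $s>0$ and consider arcs $u\to v$ with $u\in B$ and $v\notin B$. For a given $v$, Lemma \ref{l:basic}(b) in $N^-(v)\cap B$ shows that the vertices $u$ with $\mu(P(u,v)\cap B)\le s$ have measure at most $2s+\rho$. For a given $u$, the same lemma in $N^+(u)\setminus B$ gives the same bound for the vertices $v$ with $\mu(P(u,v)\setminus B)\le s$. The remaining arcs have measure at most $M(B)/s^2$. Now let $s$ tend to zero slowly. Arcs from blue to red are treated in the same way.

\textbf{Step 2: crossings have measure $o(1)$.} A \emph{crossing} is a quadruple $\omega_1\prec\omega_2\prec\omega_3\prec\omega_4$ in which $\omega_1\omega_3$ is an arc with both ends of one colour and $\omega_2\omega_4$ is an arc with both ends of the other. By Step 1, outside a set of measure $o(1)$ we have $\omega_2\to\omega_1$ and $\omega_4\to\omega_3$. Then $\omega_1$ and $\omega_4$ both lie in $P(\omega_2\omega_3)$ and have different colours. Such quadruples have measure $O(M(B))$.

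\textbf{Step 3: one colour has measure $o(1)$ in $\Omega_1$.} Suppose that both colours have measure at least a fixed $\varepsilon>0$ in $\Omega_1$, and put $\lambda=\varepsilon^2/100$. Assign to each point of $\Omega_1$ its \emph{position} in $[0,\alpha]$, which is the measure of the set of earlier points. Cover $J=[\varepsilon/4,\alpha-\varepsilon/4]$ by at most $2/\lambda$ subintervals of length $\lambda$. Each colour has measure at least $\varepsilon\lambda/4$ in one of them. Sliding one of these two intervals to the other, we find an interval $I=[x,x+\lambda]\subseteq J$ in which both colours have measure at least $\varepsilon\lambda/4$.

The average of $d_1$ over the positions in $[0,x]$ is at least its average over $\Omega_1$ minus $\theta$, so it is at least $\alpha/2-o(1)$. By \eqref{e:avg}, the arcs from $[0,x]$ to the rest of $\Omega_1$ have measure at least $x(\alpha-x)/2-o(1)\ge\varepsilon^2/32-o(1)$. Those ending in $I$ have measure at most $\lambda$. By Step 1, there is a colour, say red, such that the red arcs in $\Omega_1$ which start before $I$ and end after $I$ have measure at least $\varepsilon^2/200$.

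Let $\omega\in I$. All points before $I$ have $a$-value at most $a(\omega)+o(1)$, so Lemma \ref{l:basic}(b) gives $a(\omega)\ge x/2-o(1)$. Hence $b(\omega)\ge\varepsilon/9$ by Lemma \ref{l:order}(b). By Step 1 again, the blue arcs from $I$ to $\Omega_2$ have measure at least $\varepsilon^2\lambda/40$. Each of them forms a crossing with each of the red arcs above. This contradicts Step 2.

By symmetry, one colour also has measure $o(1)$ in $\Omega_2$. Both colours have total measure at least $\delta$, so the two parts have opposite colours up to measure $o(1)$. But by Lemma \ref{l:order}(b) and \eqref{e:avg}, the arcs from $\Omega_1$ to $\Omega_2$ have measure
$$\int_{\Omega_1}b\,d\mu\ge\int_{\Omega_1}a\,d\mu-o(1)\ge\alpha^2/2-o(1),$$
which contradicts Step 1.
\end{proof}

\subsection{Choosing the measure}

Call two points $\omega=(u,\xi)$ and $\omega'=(u',\xi')$ \emph{close} if $\mu(P(\omega\omega'))\le\theta(1+\xi+\xi')$. Points with the same vertex are close. By Lemma \ref{l:order}(c), the points close to any given point have measure at most $120\theta$. For $w\in V$, define
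$$h_w(\omega,\omega')=\begin{cases}\mu(w)/\mu(P)&\text{if $w\in P$ and $\omega,\omega'$ are not close,}\\0&\text{otherwise,}\end{cases}$$
and let $h'_w=h_w\mathbf 1[\mu(P)\le\delta]$. Put $\ell(w)=\E h_w$ and $\ell'(w)=\E h'_w$. By \eqref{e:log}, $\ell(w)=O(\mu(w)\log k)$.

\begin{lemma}\label{l:fix}
There is $\mu\in K$ such that every $w\in V$ satisfies
$$n\ell(w)\ge1-k^{1.96}\mu(w)\qquad\text{and}\qquad n\ell'(w)\le1-\eta/400.$$
\end{lemma}
\begin{proof}
Define $F_\mu\in\mathbb R^V$ by $F_\mu(w)=\E[h_w\cdot(1-\eta\mu(P))]$. This is continuous in $\mu$. Indeed, $d,\alpha,d_1,d_2$ are continuous in $\mu$. Given $\mu$ and two distinct vertices, for almost all $(\xi,\xi')$ the parts of the two points, their order and their closeness do not change under small enough perturbations of $\mu$. So bounded convergence applies.

We use the standard argument for variational inequalities (see \cite{HS}). By Brouwer's theorem, some $\mu\in K$ is the nearest point of $K$ to $\mu-F_\mu$. Writing $F=F_\mu$, this means that $\langle F,\nu-\mu\rangle\ge0$ for all $\nu\in K$. Moving a little weight from $w$ to $w'$ shows that $F(w)\le F(w')$ whenever $\mu(w)>0$ and $\mu(w')<\rho$. Let $\tau=\max F$. Since $F(w)=0$ when $\mu(w)=0$, it follows that $F(w)=\tau$ whenever $\mu(w)<\rho$. At most $1/\rho$ vertices have weight $\rho$, so
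$$(n-1/\rho)\tau\le\sum_wF(w)\le n\tau .$$
Now $\sum_wh_w$ is the indicator that the two points are not close, and $\E\mu(P)\ge1/160$ by Lemma \ref{l:order}(c) with $s=1/80$. Hence $1-2\eta\le\sum_wF(w)\le1-\eta/160$. As $1/(n\rho)=o(\eta)$, we obtain
$$1-2\eta\le n\tau\le1-\eta/200 .$$

The second inequality of the lemma follows from $(1-\eta\delta)\ell'(w)\le F(w)\le\tau$. The first is trivial if $\mu(w)=\rho$. Otherwise $n\ell(w)\ge n\tau\ge1-2\eta$. Together with $\ell(w)=O(\mu(w)\log k)$, this gives $\mu(w)=\Omega(1/(n\log k))$, and so $2\eta\le k^{1.96}\mu(w)$.
\end{proof}

\subsection{Choosing the base vertices}

Fix $\mu$ as in Lemma \ref{l:fix}, and let
$$Y=\{w\in V:\ \min(a(w),b(w))\le1/100\}.$$
The functions $f=(d-\alpha)/\rho$ and $f_i=d_i/\rho$ are Lipschitz by Lemma \ref{l:basic}(a). Apply Lemma \ref{l:ends} to obtain $D=D_1\cup D_2$ and $t$. Let $r=|D|$, and let $Q$ be the set of $\binom r2$ subdivision vertices of the resulting copy of $H_r$. Since $q\rho\le\theta$, each $u\in D_i$ gives a slot $(u,i,\rho t(u))$. We identify $D$ with this set of slots, on which $\prec$ is the order of the base vertices.

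Let $\mathcal S$ be the family consisting, for all $w\in V$, of the sets
$$S_w=\{\omega\in\Omega_1:\ \omega\in Y,\ \omega\to w\},\qquad R_w=\{\omega\in\Omega_1:\ w\to\omega,\ a(\omega)\ge1/25\}$$
and their mirror images in $\Omega_2$, in which the edges are reversed and $b$ replaces $a$. For a pair $e$ of slots with $\mu(P(e))>0$, put $x_e(w)=\mu(w)/\mu(P(e))$ if $w\in P(e)$, and $x_e(w)=0$ otherwise.

\begin{lemma}\label{l:sample}
There is a set $A$, consisting of $D$ and $k-r$ points of $\Omega$, whose $k$ vertices are distinct and lie outside $Q$, with the following properties. Let $\mathcal E$ be the set of pairs of $A$ not contained in $D$, and let $W=V\setminus(A\cup Q)$. Then $\mu(P(e))>\theta$ for all $e\in\mathcal E$, and:
\begin{itemize}
\item[{\rm(P1)}] For all $w\in V$, $\ \sum_{e\in\mathcal E}x_e(w)\ge1-2k^{1.96}\mu(w)$.
\item[{\rm(P2)}] For all $w\in V$, $\ \sum_{e\in\mathcal E:\,\mu(P(e))\le\delta}x_e(w)\le1-\eta/500$.
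\item[{\rm(P3)}] For all $e\in\mathcal E$, $\ \mu(P(e)\setminus W)\le k^{-0.5}\mu(P(e))$.
\item[{\rm(P4)}] For all $w,w'\in V$, at least $\frac{k^2}3\Prob(w,w'\in P)-2k^{1.9}$ pairs $e\in\mathcal E$ have $w,w'\in P(e)$.
\item[{\rm(P5)}] For all $S\in\mathcal S$ with $\mu(S)\ge k^{-0.98}$, at least $k\mu(S)/4$ points of $A\setminus D$ lie in $S$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $N_0=k-r$ and $N=k+\lceil k^{0.9}\rceil$, and draw independent samples $\omega_1,\dots,\omega_N$ from $\Omega$. \emph{Reject} a sample if it is close to any earlier sample. Let $A$ consist of $D$ and the first $N_0$ samples that are not rejected. We show that each requirement holds with probability $1-o(1)$.

The expected number of rejected samples is $O(k^2\theta)=O(k^{0.8})$. So we may assume that at most $k^{0.9}$ are rejected, and then $A$ is defined. By Lemma \ref{l:order}(c), the probability that $\mu(P(z\omega_i))\le\theta$ for some $z\in D$ and some $i$ is at most $40\theta rN=o(1)$. The probability that some sample has its vertex in $Q$ is at most $Nr^2\rho=o(1)$. This gives the claims preceding (P1).

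\textbf{Property (P1).} By \eqref{e:log}, Lemma \ref{l:conc} applies to $h_w$ and $h'_w$ with $\beta=\mu(w)/\theta$. A union bound shows that, for all $w$,
\begin{equation}\label{e:loads}
\sum_{i<j\le N_0}h_w(\omega_i,\omega_j)\ge\binom{N_0}2\ell(w)-k^{1.75}\mu(w),\qquad
\sum_{i<j\le N}h'_w(\omega_i,\omega_j)\le\binom N2\ell'(w)+k^{1.75}\mu(w).
\end{equation}
Let $Z$ be the sum of $1/\mu(P(\omega_i\omega_j))$ over all $(i,j)$ such that $\omega_i$ is rejected and $\omega_j$ is not close to it. A rejected $\omega_i$ is close to some third sample. Conditioning on $\omega_i$ and using \eqref{e:log}, we get $\E Z=O(k^3\theta\log k)$. So we may assume that $Z\le k^{1.9}$.

Pairs containing a rejected sample contribute at most $Z\mu(w)$ to the first sum in \eqref{e:loads}. Every other pair $e$ in that sum belongs to $\mathcal E$ and contributes $x_e(w)$. Also $\binom{N_0}2\ell(w)\ge n\ell(w)-O(k(r+1)\mu(w)\log k)$. Now (P1) follows from Lemma \ref{l:fix}.

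\textbf{Property (P2).} By \eqref{e:loads} and Lemma \ref{l:fix}, pairs of samples contribute at most
$$\big(1+O(k^{-0.1})\big)(1-\eta/400)+k^{-0.15}.$$
By \eqref{e:log} and Markov's inequality, the sum of $1/\mu(P(e))$ over the pairs $e\in\mathcal E$ meeting $D$ is at most $k^{1.1}$. These pairs therefore contribute at most $\rho k^{1.1}=k^{-0.8}$. All error terms are $o(\eta)$.

\textbf{Property (P3).} By Chernoff's inequality, each of the $n^2$ sets $P(u,v)$ contains the vertices of at most $2N\mu(P(u,v))+\log^2k$ samples. For $e\in\mathcal E$ we have $\mu(P(e))>\theta$, and so
$$\mu(P(e)\setminus W)\le\rho\big(2N\mu(P(e))+\log^2k+r^2\big)\le k^{-0.5}\mu(P(e)).$$

\textbf{Property (P4).} Apply Lemma \ref{l:conc} to the first $N_0$ samples, with $h=\mathbf 1[w,w'\in P]$ and $\beta=N_0$. For all $w,w'$, this gives at least $\binom{N_0}2\Prob(w,w'\in P)-k^{1.6}$ suitable pairs. At most $k^{1.9}$ of them contain a rejected sample.

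\textbf{Property (P5).} Let $\gamma_i$ be the measure of the set of points of $S$ that are close to $\omega_i$. The $\gamma_i$ are independent, lie in $[0,120\theta]$, and have mean at most $120\theta\mu(S)$. Since $k\theta=o(1)$, Chernoff's inequality gives $\sum_{i\le N_0}\gamma_i\le\mu(S)/2$ with probability $1-e^{-\Omega(\mu(S)/\theta)}$. As long as the partial sum is at most $\mu(S)/2$, the next sample lies in $S$ and is not rejected with conditional probability at least $\mu(S)/2$. Comparing with $\mathrm{Bin}(N_0,\mu(S)/2)$, we see that (P5) fails for $S$ with probability $e^{-\Omega(k^{0.02})}$. There are only $O(n)$ sets $S$.
\end{proof}

\noindent The next lemma completes the proof of Theorem \ref{t:main}.

\begin{lemma}
Let $A$ be as in Lemma \ref{l:sample}. Then $T$ contains a copy of $H_k$ whose base vertices are those of $A$, in the order $\prec$.
\end{lemma}
\begin{proof}
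The pairs inside $D$ have their subdivision vertices in $Q$, and $|W|=\binom k2-\binom r2=|\mathcal E|$. So we need a perfect matching between $W$ and $\mathcal E$ in which each $e$ is matched to a vertex of $P(e)$. For a nonempty $B\subseteq W$, let $\Gamma(B)$ be the set of $e\in\mathcal E$ with $P(e)\cap B\ne\emptyset$. By Hall's theorem, it suffices to show that $|\Gamma(B)|\ge|B|$.

\textbf{Case 1: $\mu(B)>1-\delta$.} Every $e\in\mathcal E\setminus\Gamma(B)$ has $P(e)\subseteq V\setminus B$. So $\mu(P(e))\le\delta$ and, by (P3), $\sum_{w\in W\setminus B}x_e(w)\ge1-k^{-0.5}$. Summing over these $e$ and using (P2), we get
$$(1-k^{-0.5})\,|\mathcal E\setminus\Gamma(B)|\le(1-\eta/500)\,|W\setminus B|.$$
Hence $|\mathcal E\setminus\Gamma(B)|\le|W\setminus B|$, as required.

For the other cases, put $\Phi=\sum_{e\in\Gamma(B)}\mu(P(e)\setminus B)$. By (P1) and $\mu(P(e))\le1$,
$$|\Gamma(B)|=\sum_{w\in B}\sum_{e\in\mathcal E}x_e(w)+\sum_{e\in\Gamma(B)}\frac{\mu(P(e)\setminus B)}{\mu(P(e))}\ge|B|-2k^{1.96}\mu(B)+\Phi .$$
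It is therefore enough to prove that
\begin{equation}\label{e:goal}
\Phi\ge2k^{1.96}\mu(B).
\end{equation}
Let $m(w,w')$ be the number of $e\in\mathcal E$ with $w,w'\in P(e)$.

\textbf{Case 2: $\delta\le\mu(B)\le1-\delta$.} By (P4) and Lemma \ref{l:mix},
$$\Phi\ge\sum_{w\in B,\,w'\notin B}\mu(w)\mu(w')m(w,w')\ge\frac{k^2}3M(B)-2k^{1.9}=\Omega(k^2).$$

\textbf{Case 3: $\mu(B)<\delta$ and there is $w\in B\setminus Y$.} We have $\Prob(w\in P)\ge a(w)b(w)\ge10^{-4}$, while $\Prob(\mu(P)\le2\delta)\le80\delta$. So with probability at least $10^{-5}$, both $w\in P$ and $\mu(P\setminus B)\ge\delta$. By (P4),
$$\Phi\ge\sum_{w'\notin B}\mu(w')m(w,w')\ge10^{-5}\delta\,\frac{k^2}3-2k^{1.9}=\Omega(k^2).$$

\textbf{Case 4: $\mu(B)<\delta$ and $B\subseteq Y$.} Suppose that $w\in B$ has $d(w)\ge\alpha-\theta$. Let $p(w)$ be the number of slots $z\in A$ in part 1 with $z\in Y$ and $z\to w$. We claim that
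\begin{equation}\label{e:top}
\Phi\ge p(w)k/1000 .
\end{equation}
By Lemma \ref{l:order}(b), both $a(w)$ and $a(z)$, for each such $z$, are at most $1/100+2\theta$. By Lemma \ref{l:basic}(b), the points of $\Omega_1$ with $a<1/25$ have measure at most $2/25+\rho$. Hence $\mu(R_w)\ge\alpha-0.09-o(1)\ge1/5$, and by (P5) at least $k/20$ points $\omega\in A\setminus D$ lie in $R_w$. For each such $z$ and $\omega$ we have $d_1(z)-d_1(\omega)\ge0.03-o(1)$. It follows that $z\prec\omega$, and so $w\in P(z\omega)$. It also follows, by Lemma \ref{l:basic}(a), that $\mu(P(z\omega)\setminus B)\ge0.03-\delta-o(1)\ge1/50$. This proves \eqref{e:top}. The mirror statement holds for $w\in B$ with $d(w)\le\alpha+\theta$.

If $\mu(B)\le k^{-0.97}$, take any $w\in B$. By Lemma \ref{l:ends}(i) and symmetry, we may assume that $d(w)\ge\alpha-\theta$ and that $w$ has an in-neighbour in $D_1$. Then $p(w)\ge1$, so $\Phi\ge k/1000\ge2k^{0.99}$, which gives \eqref{e:goal}.

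If $\mu(B)>k^{-0.97}$, assume by symmetry that $\mu_1(B)\ge\mu(B)/2$. By \eqref{e:avg}, there is $w\in B$ with $\mu_1(w)>0$ and
$$\mu(S_w)\ge\mu_1(N^-(w)\cap B)\ge\frac{\mu_1(B)-\rho}2\ge\frac{\mu(B)}5 .$$
Since $\mu_1(w)>0$, we have $d(w)\ge\alpha-\theta$. By (P5), $p(w)\ge k\mu(B)/20$. So \eqref{e:top} gives $\Phi=\Omega(k^2\mu(B))$, and \eqref{e:goal} holds in this case too.
\end{proof}

\section{Concluding remarks}

We have shown that, for large $k$, the $1$-subdivision of the transitive tournament on $k$ vertices is contained in every tournament of its own order. The barrier at $2k^2$ noted in \cite{DMSY} comes from tournaments in which all sets $P(u,v)$ have size about $n/4$. It does not affect our argument, since Hall's condition concerns unions of these sets and not their individual sizes.

Our proof needs $k$ to be very large, and it would be interesting to decide whether $\overrightarrow r(H_k)=\binom{k+1}2$ for every $k$. One may also ask for which other acyclic digraphs the $1$-subdivision has oriented Ramsey number equal, or asymptotically equal, to its order. The sampling argument above relies on every pair of base vertices being joined, so sparse digraphs seem to need a different approach.

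\end{document}
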